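\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\cf}{cf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{stp}[equation]{Setup}
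\newtheorem{qst}[equation]{Question}

\title{Full cosupport is undecidable in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A commutative noetherian ring has full cosupport if every prime ideal occurs in its minimal pure-injective resolution, or equivalently, if it cogenerates its derived category. A quotient that is a complete local domain of dimension one prevents this. We prove that there is no other obstruction for local rings of dimension at most two, and that ZFC cannot prove the same in dimension three. Assuming $V=L$, we construct a three-dimensional regular local ring that has full cosupport, but loses it in a forcing extension that preserves cardinals and GCH and adds no sequences of length $\omega_1$. Consequently, full cosupport is not characterized by any condition that such extensions leave unchanged.
\end{abstract}

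\maketitle

\section*{Introduction}
\noindent
The cosupport of a complex $X$ over a commutative noetherian ring $R$ consists of the primes $\fp$ with $\RHom_R(\kappa(\fp),X)\neq0$. It was introduced by Benson, Iyengar, and Krause \cite{BIK12}, following Neeman \cite{Nee11}. The fundamental case is $X=R$, which determines the cosupport of all finitely generated modules when $\dim R<\infty$ \cite[Corollary 4.4]{Tho18}. Nakamura and Thompson \cite[Theorem 5.4]{NT} identify $\cosupp R$ with the set of primes that occur in the minimal semi-flat-cotorsion replacement of $R$, that is, in its minimal pure-injective resolution. One says that $R$ has \emph{full cosupport} if $\cosupp R=\Spec R$. By \cite{Nee92}, this means that $\RHom_R(X,R)=0$ only for acyclic $X$.

Which rings have full cosupport? The problem was taken up by Sather-Wagstaff and Wicklein \cite{SWW17}. As a problem on $\Ext_R^*(Q,R)$, for a domain with fraction field $Q$, it goes back to Gruson \cite{Gru73} and Jensen \cite{Jen72}; see Thorup \cite{Thorup}. Thompson \cite[Theorem 4.13]{Tho18} proves full cosupport for countable rings, for $k[x,y]_{(x,y)}$, and for one-dimensional domains that are not complete local. Nakamura \cite{Nak19} proves it for affine algebras over a field.

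Let us say that $R$ \emph{has a complete curve} if $R/\fp$ is complete local of dimension one for some prime $\fp$. Such a prime lies outside $\cosupp R$. This accounts for the standard examples without full cosupport: the rings that are complete along a non-nilpotent ideal, and $k[[t]][x]$. The known results thus suggest a criterion:
\begin{equation}\tag{C}\label{C}
\text{$R$ has full cosupport if and only if $R$ has no complete curve.}
\end{equation}
We first establish it one dimension beyond Thompson's theorem.

\begin{thm*}[See \ref{dim2}]
Criterion \eqref{C} holds for every local ring of dimension at most two.
\end{thm*}

Our main result is that in the next dimension the cosupport depends on the ambient set theory, as in Shelah's solution \cite{She74} of the Whitehead problem.

\begin{thm*}[See \ref{main} and \ref{independent}]
Assume $V=L$. There exist a regular local ring $R$ of dimension three and cardinality $\aleph_2$ with no complete curve, and a forcing that preserves cardinals and GCH and adds no $\omega_1$-sequences, such that
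\[
\cosupp R=\Spec R\ \text{ in }V,\qquad \cosupp R=\Spec R\setminus\{0\}\ \text{ in the extension.}
\]
If ZFC is consistent, then the validity of \eqref{C} for three-dimensional regular local rings of cardinality $\aleph_2$ is independent of $\mathrm{ZFC}+\mathrm{GCH}$.
\end{thm*}

Homological dimensions are classically sensitive to the cardinality of a ring \cite{Jen72,Oso73}. Here no cardinality changes. Neither do the ideals of $R$, its finitely generated modules, or their localizations and adic completions. The theorem therefore rules out, along with \eqref{C}, every characterization of full cosupport that is absolute between two such universes.

Section \ref{s:two} treats dimension two. In Section \ref{s:der} we realize suitable flat modules as $\widehat R/R$; the use of derivations for this purpose follows Ferrand and Raynaud \cite{FR70} and Olberding \cite{Olb12}. Section \ref{s:sec} contains the easy half of the independence result, a diamond argument in the manner of \cite{She74}. In Section \ref{s:mod} we build a flat module $W$ by iterated extensions, as in Eklof and Trlifaj \cite{ET01}.

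The heart of the paper is Section \ref{s:force}. It is easy to force $\Ext^2(Q,W)$ to vanish, and the difficulty is to create no class in $\Ext^1(Q,W)$ while doing so. The method of trees of conditions, and the idea of trivializing extensions selectively, are due to Shelah \cite{She77,She81}; see also \cite{SK80}. We combine them with a Hartogs-type argument on a family of lines. Section \ref{s:main} assembles the proof.
\begin{equation*}
*\ \ *\ \ *
\end{equation*}
\noindent
Rings are commutative, local rings are noetherian, and $\widehat R$ is the completion at the maximal ideal. For a prime $\fp$ and a module $F$ we write $F(\fp)=\kappa(\fp)\otimes F$. \emph{Almost all} means all but at most $\aleph_1$. For forcing we follow \cite{Kun80}; smaller conditions are stronger. We use R.~B.~Jensen's theorem \cite{RJen} in this form: if $V=L$ and $E\subseteq\omega_2$ is stationary, then there are sets $X_\delta\subseteq L_\delta$ such that every $X\subseteq L_{\omega_2}$ satisfies $X\cap L_\delta=X_\delta$ for stationarily many $\delta\in E$. This is denoted $\diamondsuit(E)$.

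\section{Local rings of dimension two}\label{s:two}
\noindent
We begin with two reductions. By \cite[Theorem 4.6]{Tho18}, applied to $R\to R/\fp$,
\begin{equation}\label{quot}
\fp\in\cosupp R\iff\RHom_{R/\fp}(\kappa(\fp),R/\fp)\neq0.
\end{equation}
Next let $(R,\fm,k)$ be local, and let $\Sigma$ be a multiplicative set that meets $\fm$. A finitely generated $\widehat R$-module $N$ is the Matlis dual of an $\fm$-torsion module, so $\RHom_R(\Sigma^{-1}R,N)=0$. Hence
\begin{equation}\label{shift}
\RHom_R(\Sigma^{-1}R,\widehat R/R)\cong\RHom_R(\Sigma^{-1}R,R)[1].
\end{equation}
These formulas give the ``only if'' part of \eqref{C}. Recall also that $\widehat R/R$ is flat, and is annihilated by both $k\otimes_R-$ and $\RHom_R(k,-)$.

\begin{lem}\label{many}
Let $(R,\fm,k)$ be a two-dimensional local domain with fraction field $Q$. If $\RHom_R(Q,R)=0$, then $R$ has at least $|\widehat R|$ primes of height one.
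\end{lem}

\begin{proof}
Suppose it has fewer. Let $x,y$ be a system of parameters. Consider the elements $y-\sum_{n\geq1}c_nx^n$ of $\widehat R$, with the $c_n$ in a set of representatives for $k$. There are $|k|^{\aleph_0}=|\widehat R|$ of them. The difference of two is a unit times a power of $x$, so a non-maximal prime of $\widehat R$ contains at most one. A non-maximal prime of $\widehat R$ that meets $R\setminus\{0\}$ is minimal over $\fp\widehat R$ for some $\fp$ of height one. Hence one of our elements, say $b$, lies in no such prime and in no associated prime of $\widehat R$.

Set $N=\widehat R/b\widehat R$ and $W=\widehat R/R$. Multiplication on $N$ by a nonzero $s\in R$ has kernel and cokernel of finite length. Thus $N\to Q\otimes_RN$ has $\fm$-torsion kernel and cokernel. As $\RHom_R(Q,W)=0=\RHom_R(k,W)$, we get $\RHom_R(N,W)=0$. So there is an $R$-linear map $\psi\colon\widehat R\to W$ with $\psi(bv)=v+R$ for all $v\in\widehat R$. It is surjective. Its kernel $M$ is therefore flat with $M/\fm M\cong k$, and there is an exact sequence
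\[
0\to R\xrightarrow{\ b\ }M\to N\to0.
\]
In particular $\RHom_R(Q,M)=0$. Pick $e\in M\setminus\fm M$. For $0\neq s\in\fm$, the $R/sR$-module $M/sM$ is flat and finitely generated, hence free on $e$. So $M/Re$ is a $Q$-vector space with $\RHom_R(Q,M/Re)=0$, whence $M=Re$. Now $N\cong R/sR$ for some $s\neq0$, so $N=N/sN$ has finite length. This contradicts $\dim\widehat R=2$.
\end{proof}

\begin{thm}\label{dim2}
A local ring of dimension at most two has full cosupport if and only if it has no complete curve.
\end{thm}

\begin{proof}
By \eqref{quot}, it suffices to find a complete curve when $R$ is a local domain with $\dim R\leq2$ and $\RHom_R(Q,R)=0$. Clearly $R$ is not a field. If $\dim R=1$, then $\widehat R/R$ is a $Q$-vector space, and it vanishes by \eqref{shift}.

Let $\dim R=2$. By \cite[Remark 3.5, Theorems 4.6 and 5.4]{NT}, the $i$th term of the minimal pure-injective resolution of $R$ is a product of completed free $R_\fp$-modules, taken over primes $\fp\in\cosupp R$ with $\dim R/\fp\geq i$. So the resolution reads
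\[
\textstyle0\to R\to\widehat R\to\prod_{\operatorname{ht}\fp=1}T_\fp\to0.
\]
By Lemma \ref{many} and Cantor's theorem, some $T_\fp$ is zero. Tensoring with $R/\fp$ shows that $R/\fp$ is complete.
\end{proof}

\section{Regular local rings from derivations}\label{s:der}
\noindent
This section turns the construction of a ring into that of a module. Fix a prime number $p$ and set
\[
K=\mathbb F_p(\tau_i\mid i<\omega_2),\qquad S=K[[x,y,z]],\qquad\fn=(x,y,z),
\]
where the $\tau_i$ are indeterminates. For $\gamma\leq\omega_2$ let $U_\gamma=K^{(\gamma)}[[x,y,z]]$ be the $\fn$-adic completion of the free module $S^{(\gamma)}$. It is flat, and it is the union of the earlier $U_\beta$ if $\cf\gamma>\omega$. Put $U=U_{\omega_2}$.

\begin{thm}\label{realize}
Let $W$ be a flat $S$-module which is a quotient of $U$ and satisfies $\fn W=W$. There is a three-dimensional regular local ring $R$ with $S^p\subseteq R\subseteq S=\widehat R$ such that $S/R\cong W$ as $R$-modules.
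\end{thm}

\begin{proof}
Put $Y=K^{(\omega_2)}$. There are $\aleph_2$ triples $(m,\Theta,v)$, where $\Theta$ is an $m\times m$ matrix with entries in $Y$ and $v\in Y^m$. Assign to each a column $u$ of $m$ indeterminates, using no indeterminate twice. Define a derivation $\partial\colon K\to Y$ by requiring $\partial u=v-\Theta u$, and extend it coefficientwise to $\partial\colon S\to U$. For any $m\times m$ matrix $\Theta$ over $U$, the additive map $S^m\to U^m$, $u\mapsto\partial u+\Theta u$, is surjective on the associated graded groups, hence surjective. Let $D\colon S\to W$ be the composite of $\partial$ with a surjection $U\to W$. Then
\begin{equation}\label{ode}
u\mapsto Du+\Theta u\ \text{ maps $S^m$ onto $W^m$ for every matrix $\Theta$ over $W$.}
\end{equation}
Set $R=\ker D$. This subring contains $S^p$ and $x,y,z$, and $S/R\cong W$.

We claim that $IS\cap R=I$ for every finitely generated ideal $I$ of $R$. Let $a$ be a row of generators, and let $r=as\in R$ for a column $s$ over $S$. Let $b$ be a matrix whose columns generate the syzygies of $a$ over $S$. We have $a\,Ds=0$ and $a\,Db=0$. As $W$ is flat, $Ds=bw$ and $Db=b\Theta$ for some $w$ and $\Theta$ over $W$. Choose $u$ with $Du+\Theta u=w$. Then $D(bu)=Ds$, so $s-bu$ has entries in $R$, and $r=a(s-bu)\in I$.

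By the claim, $R$ is noetherian and $\fn\cap R=(x,y,z)R$. Since $S$ is integral over $R$, the ring $R$ is local of dimension three, and so it is regular. Finally $D(\fn)=\fn W=W$ gives $S=R+\fn$. Thus $\widehat R\to S$ is surjective, hence bijective.
\end{proof}

\section{Sections, and the criterion in the constructible universe}\label{s:sec}
\noindent
We now describe $\Ext^*(Q,-)$ in a form suited to transfinite arguments. Let $A$ be a domain of cardinality $\aleph_2$ with fraction field $Q$. Let $(\Sigma_\alpha)_{\alpha\leq\omega_2}$ be a continuous chain of multiplicative subsets of $A\setminus\{0\}$, and put $Q_\alpha=\Sigma_\alpha^{-1}A$. Assume that $|\Sigma_\alpha|\leq\aleph_1$ for $\alpha<\omega_2$ and that $Q_{\omega_2}=Q$.

For a flat $A$-module $F$, let $C_\alpha(F)$ be the standard complex computing the derived limit of $(F/sF)_{s\in\Sigma_\alpha}$. Thus $C_\alpha^n(F)=\prod_{s_0\mid\cdots\mid s_n}F/s_0F$. It is obtained by applying $\Hom_A(-,Q/A\otimes F)$ to the bar resolution of $Q_\alpha/A=\varinjlim s^{-1}A/A$. As $Q/A\otimes F$ is divisible, it represents $\RHom_A(Q_\alpha/A,F)[1]$. So there are an exact sequence and an isomorphism
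\begin{equation}\label{H01}
\begin{gathered}
0\to\Hom_A(Q_\alpha,F)\to F\to H^0C_\alpha(F)\to\Ext_A^1(Q_\alpha,F)\to0,\\
H^1C_\alpha(F)\cong\Ext^2_A(Q_\alpha,F).
\end{gathered}
\end{equation}
For $\alpha<\beta$ the restriction $C_\beta(F)\to C_\alpha(F)$, written $f\mapsto f\res\alpha$, is surjective, and its kernel represents $\RHom_A(Q_\beta/Q_\alpha,F)[1]$.

An element $f=(f_s)$ of $C^0_\alpha(F)$ is called a \emph{cochain of length $\alpha$}, and a \emph{section} if $df=0$. By a \emph{cocycle} we mean a cocycle $t$ of degree one, and a \emph{solution} of $t$ is a cochain $f$ with $df=t$.

\begin{prp}\label{inL}
If $V=L$, then \eqref{C} holds for local rings of cardinality $\aleph_2$.
\end{prp}

\begin{proof}
Let $(R,\fm,k)$ be such a ring without full cosupport. Since $|R|\leq|k|^{\aleph_0}$, GCH gives $|k|=\aleph_2$. By \eqref{quot} we may assume that $R$ is a domain and that $0$ is the only prime outside $\cosupp R$. By Theorem \ref{dim2} it suffices to exclude $\dim R\geq2$.

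Choose a chain as above with $\Sigma_0\cap\fm\neq\varnothing$. Put $W=\widehat R/R$ and $H_\alpha=H^0C_\alpha(W)$. By \eqref{shift} and \eqref{H01}, $H_{\omega_2}=W$ and every cocycle of length $\omega_2$ has a solution. For $\alpha<\omega_2$, the $\aleph_1$-presented flat module $Q_\alpha$ has projective dimension at most two \cite{Jen72,Oso73}. So $\Ext^{\geq2}_R(Q_\alpha,W)=0$ by \eqref{shift}.

Let $E$ be the set of $\alpha$ for which $H_\beta\to H_\alpha$ fails to be surjective for some $\beta<\omega_2$. Thinning the chain to a club, we may assume that $\beta=\alpha+1$ always witnesses this. Suppose $E$ is stationary, and use $\diamondsuit(E)$ to obtain cochains $X_\alpha$ that guess the restrictions of every cochain of length $\omega_2$. Define a cocycle $t$ recursively. Given $t\res\alpha$, choose a solution $f$, extend it by zero to a cochain $f^+$ of length $\alpha+1$, and put $t\res(\alpha+1)=df^+$. If $\alpha\in E$ and $X_\alpha$ solves $t\res\alpha$, take $f=X_\alpha+u$, where $u\in H_\alpha$ does not extend to $H_{\alpha+1}$. A solution $g$ of $t$ satisfies $g\res\alpha=X_\alpha$ for some $\alpha\in E$. Then $f^+-g\res(\alpha+1)$ extends $u$, a contradiction.

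After thinning again, all maps $H_\beta\to H_\alpha$ are therefore surjective. Since $|H_{\omega_2}|=|W|<2^{\aleph_2}$, they are bijective for large $\alpha$. For such $\alpha$ we obtain $\RHom_R(Q_\alpha,R)=0$, so every prime in $\cosupp R$ meets $\Sigma_\alpha$. Hence $R$ has at most $\aleph_1$ primes of height one. But if $(x,y)$ has height two, then no such prime contains two of the $\aleph_2$ elements $y-cx$, where $c$ runs through representatives for $k$. This is a contradiction.
\end{proof}

\section{A flat module with prescribed obstructions}\label{s:mod}
\noindent
Assume from now on that $V=L$. We construct a flat module over $B=S[1/x]$ for which the obstructions to extending solutions are given by functionals of our choice. The ring $B$ is a two-dimensional regular factorial domain; let $Q$ be its fraction field. Unadorned $\Ext$ groups are taken over $B$.

Enumerate the prime elements of $S$ other than $x$, up to units, as $\ell_\gamma$ for $\gamma<\omega_2$. Do this so that the $\ell_\gamma$ with $\gamma$ even are exactly the forms $x+cy+c^2z$ with $c\in K^\times$. We call these forms, and also their indices, \emph{lines}. Maximal ideals of $B$ are called \emph{points}. Any three of the forms $x+cy+c^2z$ with $c\in K$ are linearly independent. Hence distinct lines generate a point $P_{\gamma\gamma'}=(\ell_\gamma,\ell_{\gamma'})$, a point lies on at most two lines, and every $\ell_\beta$ shares a point with all but finitely many lines. Any two distinct $\ell_\beta$ share only finitely many points.

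We apply Section \ref{s:sec} with $\Sigma_\alpha$ generated by $\{\ell_\gamma\mid\gamma<\alpha\}$. A point is \emph{$\alpha$-free} if it is disjoint from $\Sigma_\alpha$. For a cochain $f$, write $f(\gamma)$ for its component in $F/\ell_\gamma F\subseteq F(\ell_\gamma)$. A section $u$ of length $\alpha$ has a well-defined value $u(P)\in F(P)$ at each point that is not $\alpha$-free.

For a line $\ell$ and a point $P$ on it, $(B/\ell)_P$ is a discrete valuation ring. This gives the following fact, which we use freely. If elements $v_j$ of a flat module $F$ are linearly independent in $F(P)$, then they are so in $F(\ell)$, and a $\kappa(\ell)$-linear combination of them lies in $(F/\ell F)_P$ only if its coefficients are regular at $P$.

\begin{dfn}
A flat $B$-module $F$ is \emph{tame} if, for each prime element $\ell$, any finitely many elements that are linearly independent in $F(\ell)$ are linearly independent in $F(P)$ for almost all points $P\ni\ell$.
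\end{dfn}

\begin{lem}\label{tame}
The following hold.
\begin{enumerate}
\item Transfinite extensions of tame modules are tame.
\item Flat modules with at most $\aleph_1$ generators are tame, and so is $Q$.
\item If $\cf\gamma=\omega$, then $M_\gamma=(U_\gamma/\bigcup_{\beta<\gamma}U_\beta)[1/x]$ is tame, with only countably many exceptional points in each instance.
\item If $F$ is tame, $s\in\Sigma_{\omega_2}$, and $0\neq v\in F/sF$, then $v\notin\ell_\gamma(F/sF)$ for almost all lines $\gamma$. For these $\gamma$, every section $u$ of length greater than $\gamma$ with $u_s=v$ has $u(\gamma)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Unions of pure chains cause no difficulty, so consider an extension $0\to F'\to F\to F''\to0$. Transform the given elements by a matrix over $B$ whose determinant is prime to $\ell$. We can arrange that some of them lie in $F'+\ell F$ and the others are independent in $F''(\ell)$. Now use that the sequence stays exact on each fiber.

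(2) Extend the given elements to a basis of $F(\ell)$. Their coordinate functionals map $F$ into a localization of $B/\ell$ at $\aleph_1$ elements, and any point avoiding those elements will do. For $Q$ there is nothing to prove.

(3) The module $M_\gamma$ is the direct limit of the flat modules $(U_\gamma/U_\beta)[1/x]$. By the Artin--Rees lemma, an element of $U_\gamma$ whose coordinates lie in a prime $\fq$ belongs to $\fq U_\gamma$. So $n$ elements are independent in $M_\gamma(\fq)$ if and only if, for each $\beta$ in a countable cofinal subset of $\gamma$, their matrix of coordinates in $[\beta,\gamma)$ has an $n\times n$ minor outside $\fq$. A minor that is prime to $\ell$ lies in only finitely many points on $\ell$.

(4) There is a divisor $s'\ell$ of $s$, with $\ell$ prime, such that $v\equiv s'w$ modulo $s'\ell F$ and $w\notin\ell F$. If $\ell_\gamma\nmid s$ and $v\in\ell_\gamma(F/sF)$, then flatness gives $w\in(\ell,\ell_\gamma)F$. So $w$ vanishes at the points common to $\ell$ and $\ell_\gamma$. By tameness this happens for at most $\aleph_1$ lines.
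\end{proof}

There is a club of limit ordinals $\delta<\omega_2$ with this property: if a point contains two of the $\ell_\beta$ with $\beta<\delta$, then all lines through it are below $\delta$. Fix a stationary set $E$ of such ordinals, all of cofinality $\omega_1$, whose complement in $\{\delta\mid\cf\delta=\omega_1\}$ is also stationary. If $\delta\in E$ and $\gamma<\delta$ is a line, then $P_{\gamma\delta}$ is $\gamma$-free.

Given $\delta\in E$, denote reduction modulo the line $\ell_\delta$ by a bar, and for flat $F$ set
\[
O_\delta(F)=\Ext^1_{\bar B}(\bar Q_\delta,\bar F).
\]
A section $u$ of length $\delta$ has a class $[u]\in O_\delta(F)$. By \eqref{H01} over $\bar B$,
\begin{equation}\label{classzero}
[u]=0\ \Longrightarrow\ \text{some $w\in F$ agrees with $u$ at $P_{\gamma\delta}$ for all lines $\gamma<\delta$.}
\end{equation}
The connecting morphism $Q_{\delta+1}/Q_\delta\to Q_\delta[1]$ becomes an isomorphism under $\bar B\otimes^{\mathrm L}_B-$. Hence each $c\in\Ext^2(Q_{\delta+1}/Q_\delta,F)$ has a reduction $\bar c\in O_\delta(F)$. If $c$ is the image of a section $u$ under the connecting map, then $\bar c=[u]$, up to a fixed sign.

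For $\alpha<\beta<\omega_2$, choose an exact sequence $0\to\Omega_{\alpha\beta}\to G\to Q_\beta/Q_\alpha\to0$ with $G$ free of rank at most $\aleph_1$. Then $\Omega_{\alpha\beta}$ is flat and $\aleph_1$-presented, and
\begin{equation}\label{tor}
\ker(\Omega_{\alpha\beta}/\ell_\gamma\to G/\ell_\gamma)\cong
\begin{cases}Q_\alpha/\ell_\gamma&\text{if }\alpha\leq\gamma<\beta,\\0&\text{otherwise.}\end{cases}
\end{equation}
A class in $\Ext^2(Q_\beta/Q_\alpha,F)=\Ext^1(\Omega_{\alpha\beta},F)$ defines an extension of $F$ with quotient $\Omega_{\alpha\beta}$, and it maps to zero there.

\begin{con}\label{conW}
We define a continuous chain $(W_\gamma)_{\gamma\leq\omega_2}$ of flat $B$-modules with $W_0=B$. Along with it we define compatible $S$-linear maps $\pi\colon U_\gamma\to W_{\gamma+1}$, and compatible $\bar B$-linear maps $\phi_\delta\colon O_\delta(W_\gamma)\to\kappa(\ell_\delta)$ for $\delta\in E$ with $\delta\leq\gamma$.

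If $\gamma\in E$, first choose $\phi_\gamma$ on $O_\gamma(W_\gamma)$. Any choice is allowed; ours is made in Definition \ref{good}. If $\gamma$ is a successor, extend $\pi$ by sending the new basis vector of $U_\gamma$ to an element of $W_\gamma$, with bookkeeping so that every element of every $W_\beta$ is eventually used. Let $W_{\gamma+1}$ be the amalgamated sum over $W_\gamma$ of the following extensions:
\begin{enumerate}
\item[(a)] $W_\gamma\oplus B$, and the extensions given by all classes in $\Ext^1(Q,W_\gamma)$;
\item[(b)] if $\cf\gamma=\omega$, the pushout of $\pi$ along $\bigcup_{\beta<\gamma}U_\beta[1/x]\subseteq U_\gamma[1/x]$, which has quotient $M_\gamma$ and extends $\pi$ to $U_\gamma$;
\item[(c)] those given by all classes in $\Ext^2(Q_\beta/Q_\alpha,W_\gamma)$, for $\alpha<\beta\leq\gamma$ with $\alpha\notin E$;
\item[(d)] those given by all $c\in\Ext^2(Q_{\delta+1}/Q_\delta,W_\gamma)$ with $\phi_\delta(\bar c)=0$, for $\delta\in E$ with $\delta\leq\gamma$.
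\end{enumerate}

We must check that $\phi_\delta$ extends. The kernel of $O_\delta(W_\gamma)\to O_\delta(W_{\gamma+1})$ is the image of $\Hom(\bar Q_\delta,\bigoplus\bar N)$, where $N$ runs through the quotients in (a)--(d). This group is $\bigoplus\Hom(\bar Q_\delta,\bar N)$, since $\bar Q_\delta$ has rank one and each $\bar N$ is torsion-free over $\bar B$. An element in the image of a map from $\bar Q_\delta$ vanishes at all the $\aleph_1$ points $P_{\beta\delta}$ with $\beta<\delta$. So there is no such nonzero map to a free $\bar B$-module, nor to $\bar M_\gamma$ by Lemma \ref{tame}(3). Nor is there one to the noetherian domain $\bar Q_\alpha$ when $\alpha<\delta$, because a line in $[\alpha,\delta)$ is a non-unit there. By \eqref{tor}, only the extensions in (d) for this very $\delta$ contribute, and each contributes $\bar Q_\delta\bar c\subseteq\ker\phi_\delta$. Since $\kappa(\ell_\delta)$ is an injective $\bar B$-module, $\phi_\delta$ extends to $O_\delta(W_{\gamma+1})$.

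At a limit $\gamma$, a map from $\bar Q_\delta$ to $\overline{W_\gamma/W_\beta}$ lands in $\overline{W_{\beta'}/W_\beta}$ as soon as the image of $1$ does, by purity. So $\varinjlim O_\delta(W_\beta)\to O_\delta(W_\gamma)$ is injective, and again $\phi_\delta$ extends. Put $W=W_{\omega_2}$.
\end{con}

\begin{prp}\label{propW}
For each $\beta<\omega_2$ the following hold.
\begin{enumerate}
\item $W$, $W_\beta$, and $W/W_\beta$ are tame, and $(W/W_\beta)(P)$ is infinite-dimensional for each point $P$.
\item For a line $\gamma\geq\beta$, a nonzero element of $W_\beta/\ell_\gamma$ vanishes at only countably many points.
\item $|W_\beta|\leq\aleph_2$, and $\pi\colon U\to W$ is surjective.
\item Every section of $W_\beta$ of length $\omega_2$ comes from an element of $W$.
\end{enumerate}
\end{prp}

\begin{proof}
Part (1) follows from Lemma \ref{tame} and (a). By purity, (2) can be checked on the quotients used before stage $\beta$, where it follows from Lemma \ref{tame}(3) and \eqref{tor}. By (2) and Lemma \ref{tame}(4), a section of $W_\beta$ of length $\omega_2$ is determined by its values on any $\aleph_1$ lines. Hence, inductively, each of (a), (c), and (d) involves at most $\aleph_2^{\aleph_1}=\aleph_2$ classes. This gives the bound in (3), and so the bookkeeping is possible. Part (4) follows from (a) and \eqref{H01}.
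\end{proof}

From now on cochains have coefficients in $W$. By purity we regard $W_\gamma/s$ as a subset of $W/s$. In the course of the construction we take the elements of these sets, and of $B$, from $L_{\omega_2}$.

\begin{lem}\label{extend}
Let $\alpha<\beta<\omega_2$, let $t$ be a cocycle of length $\beta$, and let $f$ be a solution of $t\res\alpha$.
\begin{enumerate}
\item If $\alpha\notin E$, then $f$ extends to a solution of $t$.
\item If $\alpha\in E$, then there is $o\in\kappa(\ell_\alpha)$ such that, for a section $u$ of length $\alpha$, the cochain $f+u$ extends to a solution of $t$ if and only if $\phi_\alpha[u]=o$. If $t=0$ and $f=0$, then $o=0$.
\item Let $\alpha\notin E$, and let $P$ be an $\alpha$-free point containing some $\ell\in\Sigma_\beta$. Every element of $W(P)$ is $u(P)$ for a section $u$ of length $\beta$ with $u\res\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
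The obstruction to extending $f$ lies in $\Ext^2(Q_\beta/Q_\alpha,W)$. Adding a section $u$ to $f$ changes it by the image of $u$ under the connecting map. Since $\Omega_{\alpha\beta}$ is $\aleph_1$-presented, every class in this group comes from some $W_\gamma$. Thus the group is zero for $\alpha\notin E$, by (c). This proves (1) and reduces (2) to $\beta=\alpha+1$. In that case $c\mapsto\phi_\alpha(\bar c)$ is injective by (d), and (2) follows.

For (3), note that $PW$ is a quotient of a finite power of $W$ and that $B$ has global dimension two. So $\Ext^2(Q_\beta/Q_\alpha,PW)=0$, and the first map in
\[
\Ext^1(Q_\beta/Q_\alpha,W)\to\Ext^1(Q_\beta/Q_\alpha,W(P))\to\Ext^1(\ell^{-1}B/B,W(P))=W(P)
\]
is surjective. The second is bijective, as $Q_\alpha/P=B/P$ and $Q_\beta/P=0$. The composite is $u\mapsto u(P)$.
\end{proof}

\section{Solving cocycles without adding sections}\label{s:force}
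\noindent
The goal of this section is Proposition \ref{nosections}. In an extension of $V$ with no new $\omega_1$-sequences, the complexes $C_\alpha(W)$ for $\alpha<\omega_2$ are unchanged, and Lemma \ref{extend} remains valid. For a cocycle $t$ of length $\omega_2$ in such an extension, let $\mathbb S(t)$ be the set of solutions of the cocycles $t\res\alpha$ with $\alpha\in\omega_2\setminus E$, ordered by extension. This forcing is $\sigma$-closed, and it adds a solution of $t$ by Lemma \ref{extend}(1).

An \emph{admissible iteration} is an iteration $\PP_\theta$ of length $\theta\leq\omega_3$, with supports of size at most $\aleph_1$, of forcings $\mathbb S(\dot t_\xi)$, where $\PP_\xi$ forces that $\dot t_\xi$ is a cocycle of length $\omega_2$ \emph{with no solution}. Let $G_\xi$ denote the generic filter on $\PP_\xi$, and $f^\xi$ the generic solution of $t_\xi$. Let $\DD_\theta$ be the set of conditions whose coordinates are canonical names for cochains in $V$. We view these as partial functions from $\theta$ to cochains, an absent coordinate having length $0$.

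Call $N\prec H(\chi)$, with $\chi$ large, \emph{suitable} if it has size $\aleph_1$, is closed under countable sequences, includes $\omega_1$, and contains the objects under discussion. Elements of $N$ of size at most $\aleph_1$ are then subsets of $N$. By CH there is a continuous $\omega_2$-chain of elementary submodels of size $\aleph_1$ whose members at stages of cofinality $\omega_1$ are suitable.

\begin{lem}\label{iteration}
Let $\PP_\theta$ be admissible. Then $\DD_\theta$ is dense, $\PP_\theta$ adds no $\omega_1$-sequences, and $\PP_\theta$ satisfies the $\aleph_3$-chain condition. It preserves cardinals and GCH.
\end{lem}

\begin{proof}
We use induction on $\theta$. Given a condition and $\aleph_1$ dense open sets, take a suitable $N$ with $\epsilon=N\cap\omega_2\notin E$. As $\PP_\theta$ is $\sigma$-closed, there is a decreasing sequence $(p_i)_{i<\omega_1}$ of elements of $N$, below the given condition, that meets every dense set in $N$. Let $\xi\in N\cap\theta$. By induction, each $p_i(\xi)$ is decided by some $p_j\res\xi$. By Lemma \ref{extend}(1), the union of the decided values has length $\epsilon$. These unions form a lower bound in $\DD_\theta$, which proves the first two assertions.

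Two elements of $\DD_\theta$ that agree on their common support are compatible. As $\aleph_2^{\aleph_1}=\aleph_2$, the $\Delta$-system lemma gives the chain condition. Since $|\DD_\theta|\leq\aleph_3$, counting names gives GCH.
\end{proof}

Let $a\subseteq\theta$ be countable, let $i<\omega_1$, and put $J=(2^i)^a$; note that $|J|\leq\aleph_1$. For $\eta\in J$ write $\eta\res\xi$ for its restriction to $a\cap\xi$. A \emph{tree} on $J$ is a family $\bq=(q_\eta)_{\eta\in J}$ in $\DD_\theta$ such that
\[
\eta\res\xi=\eta'\res\xi\ \Longrightarrow\ q_\eta\res\xi=q_{\eta'}\res\xi\qquad\text{for all }\xi\leq\theta.
\]
Trees are ordered componentwise. Given $r\leq q_\eta$ in $\DD_\theta$, there is a tree $\bq[r]\leq\bq$ with $\eta$-component $r$: replace $q_{\eta'}\res\xi$ by $r\res\xi$, for the largest $\xi\leq\theta$ with $\eta'\res\xi=\eta\res\xi$. Countable decreasing sequences of trees have lower bounds, by taking unions. The proof of Lemma \ref{iteration}, applied to the poset of trees, now shows that
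\begin{equation}\label{distr}
\text{an intersection of $\aleph_1$ dense open sets of trees on $J$ is dense.}
\end{equation}

\begin{stp}\label{setup}
Let $\PP_\theta$ be admissible with $\theta<\omega_3$. Suppose that $p_0\in\DD_\theta$ forces $\dot h$ to be a section of length $\omega_2$ that does not come from $W$. Suppose also that, for each $\xi<\theta$, it is forced that $V[G_\xi]$ has no such section. We consider only conditions and trees below $p_0$.

The \emph{terms} on $J$ are the following symbols. For each $\eta\in J$ there is a term $h_\eta$, and a tree assigns to it the components of $\dot h$ that $q_\eta$ decides. For each $\xi\in a$ and $\nu=\eta\res(\xi+1)$ with $\eta(\xi)\neq0$ there is a term $g_\nu$, of \emph{level} $\xi$. A tree assigns to it $q_\eta(\xi)-q_{\eta^0}(\xi)$ on their common length, where $\eta^0$ is $\eta$ with $\eta(\xi)$ replaced by the zero sequence. This difference is a section, because $q_\eta\res\xi=q_{\eta^0}\res\xi$.

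A list $e_0,\dots,e_n$ of distinct terms is \emph{ordered} if $e_0$ has the form $h_\eta$, or if all terms have the form $g_\nu$ and $e_0$ has maximal level. Any nonempty finite set of terms can be so listed. A tree \emph{decides} a line $\gamma$ if it assigns values to all the $e_j(\gamma)$.
\end{stp}

The next lemma is the only place where we use that $t_\xi$ has no solution.

\begin{lem}\label{notlinear}
In Setup \ref{setup}, let $q\leq p_0$, $\xi<\theta$, and $b,b'\in B$ with $b\neq0$. There are $r,r'\leq q$ in $\DD_\theta$ with $r\res\xi=r'\res\xi$ that decide some component of $b\dot h-b'\dot f^\xi$ differently.
\end{lem}

\begin{proof}
Otherwise $q$ forces $bh-b'f^\xi\in V[G_\xi]$, since each component is the value given by any $r\leq q$ that decides it and has $r\res\xi\in G_\xi$. Then $b't_\xi$ has a solution in $V[G_\xi]$. As $\Ext^2(Q,W)$ is a $Q$-vector space, this gives $b'=0$. Since $W$ is torsion-free, $h$ can be recovered from $bh$. So $h\in V[G_\xi]$, contrary to Setup \ref{setup}.
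\end{proof}

\begin{lem}\label{dense}
In Setup \ref{setup}, let $e_0,\dots,e_n$ be an ordered list and $\beta<\omega_2$. Every tree $\bq$ has an extension that decides a line $\gamma\geq\beta$ in such a way that $e_0(\gamma)$ is not in the span of $e_1(\gamma),\dots,e_n(\gamma)$ in $(W/W_\beta)(\ell_\gamma)$.
\end{lem}

\begin{proof}
If $\theta=0$, the only term is $h\in V$. Its image in $W/W_\beta$ is a nonzero section by Proposition \ref{propW}(4), and Lemma \ref{tame}(4) applies. So let $\theta>0$.

We fix $\eta\in J$ and $\xi<\theta$ as follows. If $e_0=g_\nu$, let $\xi$ be its level and let $\eta$ extend $\nu$. If $e_0=h_\eta$, take $\xi$ at least as large as all levels in the list, and such that $\eta'\res(\xi+1)\neq\eta\res(\xi+1)$ for every other $h_{\eta'}$ in the list. Call a position $(\eta',\zeta)\in J\times\theta$ \emph{private} if $\eta'\res(\xi+1)=\eta\res(\xi+1)$ and $\zeta\geq\xi$. Two trees are \emph{twins} if they agree at all other positions. If one twin is extended, copying its non-private entries to the other gives twins again. So twins can be extended to twins that decide any given components.

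Let $\br\leq\bq$, and let $\alpha$ be the length of $q_\eta(\xi)$. Let $u$ be a section of the same length as $r_\eta(\xi)$ with $u\res\alpha=0$. We define a twin $\br+u\leq\bq$ of $\br$. It has $r_\eta(\xi)+u$ at the private positions with $\zeta=\xi$, and the entries of $\bq$ at those with $\zeta>\xi$.

Suppose first that $e_0=g_\nu$. Take a line $\gamma\geq\max\{\alpha,\beta\}$, an $\alpha$-free point on it, and $\br\leq\bq$ deciding $\gamma$. Passing to $\br+u$ adds $u(\gamma)$ to $e_0(\gamma)$ and leaves the other terms unchanged. By Lemma \ref{extend}(3) and Proposition \ref{propW}(1), the elements $u(\gamma)$ span an infinite-dimensional subspace of $(W/W_\beta)(\ell_\gamma)$. So some $\br+u$ is as required.

Now let $e_0=h_\eta$, and suppose that no extension of $\bq$ is as required.

\medskip\noindent
\emph{Step 1: The coefficients do not depend on the tree.}
Let $m$ be the largest dimension of the span of $e_1(\gamma),\dots,e_n(\gamma)$ in $(W/W_\beta)(\ell_\gamma)$, over all extensions of $\bq$ and all lines $\gamma\geq\beta$ that they decide. After extending $\bq$ and renumbering, $\bq$ makes $e_1,\dots,e_m$ independent modulo $W_\beta$ on a line $\gamma_0$. By tameness they are independent at $P_{\gamma_0\gamma}$ for almost all lines $\gamma\geq\beta$. For these $\gamma$, each extension of $\bq$ that decides $\gamma$ yields a unique expression
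\begin{equation}\label{expr}
\textstyle e_0(\gamma)=\sum_{j=1}^mc_{j\gamma}e_j(\gamma)+w_\gamma,\qquad c_{j\gamma}\in\kappa(\ell_\gamma),\quad w_\gamma\in W_\beta(\ell_\gamma).
\end{equation}

By \eqref{distr} we may assume that $\bq$ decides a set $I$ of $\aleph_1$ such lines. For almost all lines $\gamma$, the following holds at $P=P_{\gamma\gamma'}$ for every $\gamma'\in I$: the terms $e_1,\dots,e_m$ are independent in $(W/W_\beta)(P)$, and $c_{j\gamma'}$ and $w_{\gamma'}$ are regular. In any extension that decides such a $\gamma$, the elements $c_{j\gamma}$ and $w_\gamma$ are then regular at $P$ and agree there with $c_{j\gamma'}$ and $w_{\gamma'}$. Thus $\bq$ fixes their values at $\aleph_1$ points. This determines $c_{j\gamma}$, and it determines $w_\gamma$ by Proposition \ref{propW}(2).

For twins $\br,\br'\leq\bq$, write $\Delta h$ for the difference of their values of $h_\eta$, and $\Delta f=r_\eta(\xi)-r'_\eta(\xi)$. For $j\geq1$, their values of $e_j$ differ by $\varepsilon_j\Delta f$, with $\varepsilon_j\in\{0,\pm1\}$ depending only on $j$. Set $c_\gamma=\sum_j\varepsilon_jc_{j\gamma}$. By \eqref{expr}, there is a set $\Gamma$ of almost all lines such that
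\begin{equation}\label{slope}
\Delta h(\gamma)=c_\gamma\,\Delta f(\gamma)\quad\text{for all $\gamma\in\Gamma$ and all twins below $\bq$ deciding $\gamma$.}
\end{equation}

\medskip\noindent
\emph{Step 2: The $c_\gamma$ come from one element of $Q$.}
Let $\alpha$ be the length of the present $q_\eta(\xi)$, and discard from $\Gamma$ the lines below $\alpha$. Let $P$ be an $\alpha$-free point on $\gamma\in\Gamma$. By Lemma \ref{extend}(3), there are twins $\br$ and $\br+u$ with $\Delta f(P)\neq0$. Extending them and applying \eqref{slope}, we see that $c_\gamma$ is regular at $P$. We also see that $c_\gamma(P)=c_{\gamma'}(P)$ if $P=P_{\gamma\gamma'}$ with $\gamma'\in\Gamma$.

It follows that $c_\gamma\in Q_\alpha/\ell_\gamma$. Now $Q_\alpha$ is a localization of $S$ at no more than $\aleph_1$ elements. So one nonzero $b\in S$ satisfies $bc_\gamma\in S/\ell_\gamma S$ for $\aleph_2$ lines $\gamma\in\Gamma$. Choose among these distinct lines $\gamma_1,\gamma_2,\dots$ whose pairwise intersections are $\alpha$-free; each choice excludes at most $\aleph_1$ others.

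Suppose that $b_i\in S$ reduces to $bc_{\gamma_j}$ modulo $\ell_{\gamma_j}$ for all $j\leq i$. In the factorial ring $S/\ell_{\gamma_{i+1}}$, the element $bc_{\gamma_{i+1}}-b_i$ is divisible by each of the non-associate primes $\ell_{\gamma_1},\dots,\ell_{\gamma_i}$, hence by their product. So we obtain $b_{i+1}$ by adding to $b_i$ a multiple of $\ell_{\gamma_1}\cdots\ell_{\gamma_i}\in\fn^i$. The limit $b'\in S$ reduces to $bc_{\gamma_j}$ for every $j$. For almost all $\gamma\in\Gamma$, the points $P_{\gamma\gamma_j}$ are all $\alpha$-free. Then $bc_\gamma$ and $b'$ agree at infinitely many points, so $bc_\gamma=b'$ in $\kappa(\ell_\gamma)$.

\medskip\noindent
\emph{Step 3: The contradiction.}
By Step 2 and \eqref{slope}, for almost all lines $\gamma$, all twins below $\bq$ that decide $\gamma$ satisfy $(b\Delta h-b'\Delta f)(\gamma)=0$. Apply Lemma \ref{notlinear} to $q_\eta$. It gives twins $\bq[r]$ and $\bq[r']$ for which $b\Delta h-b'\Delta f$ has a nonzero component $v$. They can be extended to twins for which $b\Delta h-b'\Delta f$ is a section of any prescribed length below $\omega_2$. This contradicts Lemma \ref{tame}(4) for $v$.
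\end{proof}

So far the functionals $\phi_\delta$ have been arbitrary. We now choose them.

\begin{dfn}\label{good}
A \emph{code} consists of a well-ordered set $a$, a set $\DD$ of partial functions from $a$ to cochains, and a set of triples $(q,s,v)$ with $q\in\DD$. Let $\delta\in E$. A functional $\phi\colon O_\delta(W_\delta)\to\kappa(\ell_\delta)$ is \emph{good} for the code if there are $q^i_\eta\in\DD$, for $i<\omega_1$ and $\eta\in(2^{\omega_1})^a$, with the following properties.
\begin{enumerate}
\item[(G1)] For $\xi\in a$, the cochain $q^i_\eta(\xi)$ depends only on $i$ and $\eta\res(\xi+1)$. It increases with $i$, and the union $f^\xi_\eta$ is a cochain of $W_\delta$ of length $\delta$.
\item[(G2)] Each $f^\xi_\eta-f^\xi_{\eta^0}$ is a section. When $\eta\res\xi$ is fixed and $\eta(\xi)$ varies, $\phi[f^\xi_\eta-f^\xi_{\eta^0}]$ takes every value in $\kappa(\ell_\delta)$.
\item[(G3)] For each $\eta$, the pairs $(s,v)$ occurring in triples $(q^i_\eta,s,v)$ form a section $h_\eta$ of $W_\delta$ of length $\delta$, and $\phi[h_\eta]\neq0$.
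\end{enumerate}
This notion refers only to $W_\delta$ and the code. Fix a $\diamondsuit(E)$-sequence $(X_\delta)$. At stage $\delta\in E$ of Construction \ref{conW}, if $X_\delta$ is a code (presented as a tagged union) that has a good functional, let $\phi_\delta$ be one. Otherwise let $\phi_\delta=0$.
\end{dfn}

\begin{prp}\label{nosections}
Every admissible iteration forces that each section of length $\omega_2$ comes from $W$; that is, it forces $\Ext^1(Q,W)=0$.
\end{prp}

\begin{proof}
Suppose not, and take a counterexample of least length $\theta$. By the chain condition $\theta<\omega_3$, so we are in Setup \ref{setup}. Consider the code formed by $\theta$, the conditions $q\leq p_0$ in $\DD_\theta$, and the triples with $q\Vdash\dot h_s=v$. After relabelling $\theta$ by an injection into $\omega_2$, it is a subset $X$ of $L_{\omega_2}$. Choose a suitable $N$ such that $\delta=N\cap\omega_2\in E$, $N\cap L_{\omega_2}=L_\delta$, and $X\cap N=X_\delta$. The well-ordered set of this code is $a=N\cap\theta$.

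\medskip\noindent
\emph{Claim: $X_\delta$ has a good functional.}

Write $a$ as an increasing union of countable sets $a_i$, $i<\omega_1$, and let $(\beta_i)_{i<\omega_1}$ be increasing and cofinal in $\delta$. Put $J_i=(2^i)^{a_i}$. We choose trees $\bq^i\in N$ on $J_i$ recursively. Pull the earlier trees back along the restriction maps $J_i\to J_j$ and take their union, which lies in $N$. By \eqref{distr} and elementarity, extend it to $\bq^i\in N$ such that
\begin{itemize}
\item each component decides $\dot h\res\beta_i$ and has length at least $\beta_i$ at every $\xi\in a_i$;
\item the conclusion of Lemma \ref{dense} holds for $\beta_i$ and every ordered list on $J_i$.
\end{itemize}
For $\eta\in(2^{\omega_1})^a$, let $q^i_\eta$ be the component of $\bq^i$ at the restriction of $\eta$. Then (G1) holds. We obtain sections $h_\eta$ and $g_\nu=f^\xi_\eta-f^\xi_{\eta^0}$ of $W_\delta$ of length $\delta$, where $\nu=\eta\res(\xi+1)$ and $\eta(\xi)\neq0$. We show that their classes in $O_\delta(W_\delta)$ are linearly independent over $B/\ell_\delta$.

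Suppose that $\sum_{j=0}^nc_j[e_j]=0$ with all $c_j\neq0$, where the list is ordered. By \eqref{classzero}, some $w\in W_\delta$ agrees with $\sum c_je_j$ at all the points $P_{\gamma\delta}$. For large $i$ we have $w\in W_{\beta_i}$, and the list restricts to an ordered list on $J_i$. So there is a line $\gamma\in[\beta_i,\delta)$ such that $e_0(\gamma)$ is outside the span of the other $e_j(\gamma)$ in $(W/W_{\beta_i})(\ell_\gamma)$. By tameness, the same holds in $(W/W_{\beta_i})(P)$ for almost all points $P$ on $\gamma$. The set of exceptions belongs to $N$, so it is contained in $N$. It does not contain $P_{\gamma\delta}$, because $\delta\notin N$ is one of the two lines through that point. Hence $c_0$ vanishes at $P_{\gamma\delta}$. As $i$ grows this gives infinitely many zeros of $c_0$, a contradiction.

Since $\kappa(\ell_\delta)$ is injective over $B/\ell_\delta$, we can prescribe a functional arbitrarily on these classes. As $|\kappa(\ell_\delta)|=2^{\aleph_1}$, we can satisfy (G2) and (G3). This proves the claim.

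\medskip
Thus $\phi_\delta$ is good for $X_\delta$. Let $(q^i_\eta)$ now be any family witnessing this; its members are conditions below $p_0$ supported in $a$. By recursion on $\xi\in a$ we define $\PP_\xi$-names $\dot\eta(\xi)$ and a condition $r\in\PP_\theta$ with support $a$, such that $r\res(\xi+1)$ forces $f^\xi\res\delta=f^\xi_{\dot\eta}$.

Work in $V[G_\xi]$ with $r\res\xi\in G_\xi$. The sequence $\eta\res\xi$ lies in $V$ by Lemma \ref{iteration}. The coordinates of $q^i_\eta\res\xi$ are initial segments of the generic solutions, so $q^i_\eta\res\xi\in G_\xi$ for all $i$. Hence $f^\xi_\eta$ solves $t_\xi\res\delta$, whatever the value of $\eta(\xi)$. By (G2) and Lemma \ref{extend}(2), for some value it extends to a solution of length $\delta+1$. Let $\dot\eta(\xi)$ and $r(\xi)$ name this value and this extension.

In an extension by a generic filter containing $r$, we have $\eta\in V$, and all $q^i_\eta$ lie in the filter. So $h$ is a section of length $\omega_2$ with $h\res\delta=h_\eta$. Lemma \ref{extend}(2) gives $\phi_\delta[h_\eta]=0$, contrary to (G3).
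\end{proof}

\section{A regular local ring whose cosupport is not absolute}\label{s:main}
\noindent
It remains to solve all cocycles and to pass from the module to a ring.

\begin{thm}\label{main}
Assume $V=L$, and let $p$ be a prime number. There exist a regular local ring $R$ of dimension three, characteristic $p$, and cardinality $\aleph_2$, and a forcing $\PP$ that preserves cardinals and GCH and adds no $\omega_1$-sequences, such that:
\begin{enumerate}
\item $R$ has no complete curve, in $V$ or in $V^{\PP}$;
\item in $V$, the ring $R$ has full cosupport and pure-injective dimension three;
\item in $V^{\PP}$, one has $\cosupp R=\Spec R\setminus\{0\}$, and $R$ has pure-injective dimension at most two.
\end{enumerate}
\end{thm}

\begin{proof}
Build an admissible iteration as follows. If at some stage a condition forces $\Ext^2(Q,W)=0$, stop, and let $\PP$ be the part of the iteration below that condition. Otherwise continue for $\omega_3$ steps. At stage $\xi$, use the cocycle supplied by the usual bookkeeping if it has no solution, and any cocycle without a solution if it has one. By the chain condition, every cocycle of the final model appears at an earlier stage, and by GCH the bookkeeping can list all their names. In either case, Proposition \ref{nosections} gives
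\[
\Ext^1(Q,W)=0=\Ext^2(Q,W)\quad\text{in }V^{\PP}.
\]

In $V$, write $W=W'\oplus\bigcap_{s\neq0}sW$; the second summand is a $Q$-vector space. Then $\Hom(Q,W')=0$ in both models. As $B$ has global dimension two, $\RHom_S(Q,W')=\RHom_B(Q,W')$ vanishes in $V^{\PP}$. By Proposition \ref{propW}, the flat $S$-module $W'$ is a quotient of $U$, and $W'(P)\neq0$ for each height two prime $P$ not containing $x$.

Let $\widetilde W$ be the direct sum of the three twists of $W'$ by the cyclic permutations of $x,y,z$. It is a flat quotient of $U^3\cong U$ with $\fn\widetilde W=\widetilde W$, and $\widetilde W(P)\neq0$ for every height two prime $P$ of $S$. Apply Theorem \ref{realize} in $V$ to get $R$ with $\widehat R=S$ and $S/R\cong\widetilde W$. As no $\omega$-sequences are added, $R$ is noetherian in $V^{\PP}$, with the same ideals and the same completion.

If $\dim R/\fp=1$, then the cokernel of $R/\fp\to\widehat{R/\fp}$ is $\widetilde W/\fp\widetilde W\neq0$. This proves (1). By Theorem \ref{dim2} and \eqref{quot}, every nonzero prime lies in $\cosupp R$ in both models. Let $Q_R$ be the fraction field of $R$. Since $S$ is integral over $R$, we have $Q_R\otimes_RS=Q$, and \eqref{shift} yields
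\[
\RHom_R(Q_R,R)[1]\cong\RHom_S(Q,\widetilde W).
\]

In $V^{\PP}$ this complex vanishes, so $0\notin\cosupp R$. In $V$ it does not vanish, by (1) and Proposition \ref{inL}. Proposition \ref{nosections} for the empty iteration gives $\Ext^1(Q,W)=0$ in $V$, so $\Ext^3_R(Q_R,R)\neq0$ there. The minimal pure-injective resolution computes these $\Ext$ groups. By \cite[Theorems 4.6 and 5.4]{NT}, it has length at most three, and its term in degree three is zero if $0\notin\cosupp R$. This gives the assertions on pure-injective dimension.
\end{proof}

\begin{cor}\label{independent}
If ZFC is consistent, then $\mathrm{ZFC}+\mathrm{GCH}$ neither proves nor refutes the following statement: every three-dimensional regular local ring of cardinality $\aleph_2$ with no complete curve has full cosupport.
\end{cor}

\begin{proof}
The statement holds in $L$ by Proposition \ref{inL}, and it fails in a forcing extension of $L$ by Theorem \ref{main}.
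\end{proof}

By Theorem \ref{dim2}, three is the least dimension in which a local ring can violate \eqref{C}. Our ring is not excellent, as its completion is a proper purely inseparable extension. Moreover, the proof of Lemma \ref{many} uses that the ring is local. Two cases are therefore not settled here.

\begin{qst}
Does ZFC prove \eqref{C} for excellent rings? Does it prove \eqref{C} for non-local rings of dimension two?
\end{qst}

\end{document}
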